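\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of cellularity]{A short proof of cellularity for the Jones basic construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goodman and Graber on cellularity of towers of algebras obtained by the Jones basic construction. The clause of that theorem concerning induced modules is false as originally stated, as Enyang and Goodman have shown. From the original axioms alone, we prove all the other assertions, and we prove that clause for every cell module but one. For the remaining module we identify the exact obstruction, which vanishes when the loop parameter is invertible.
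\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many of the cellular algebras of Graham and Lehrer \cite{GL} come in increasing sequences. Such a sequence is called coherent if restricting or inducing a cell module by one step always gives a module filtered by cell modules. Goodman and Graber \cite{GG} gave eight axioms expressing that a tower $(A_n)_{n\ge0}$ arises from a coherent tower $(Q_n)_{n\ge0}$ by Jones basic constructions, as the Brauer algebras arise from the symmetric group algebras. Their main theorem \cite[Theorem 3.2]{GG} asserts that $(A_n)_{n\ge0}$ is again a coherent tower of cellular algebras, and describes its partially ordered sets and its branching diagram. The purpose of this paper is to give a simpler proof.

The reader should know at the outset that the theorem cannot be proved exactly as printed. Enyang and Goodman \cite[Corollary 5.3]{EG} showed that the Jones--Temperley--Lieb algebras over $\Z[\delta]$, which satisfy the axioms, do not form a coherent tower. They repaired the proof by adding a ninth axiom. For the Brauer, BMW, Jones--Temperley--Lieb and partition algebras, this axiom fails over the generic ground ring and holds once the loop parameter $\delta$ is inverted; bases over the generic ring are then obtained in \cite{EG} by a check for each family. The argument of \cite{GG}, so repaired, is the only proof of the general theorem known to us. The recent axioms of Goodman and Wenzl \cite{GW} take both cellularity and the invertibility of $\delta$ as hypotheses.

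We use only the eight original axioms. Theorem \ref{main} contains every assertion of \cite[Theorem 3.2]{GG}, with a single exception: the module induced from the cell module $A_2e_1$ of $A_2$ need not have a cell filtration. We show that this module is the direct sum of a module with a cell filtration and an explicit torsion module $T$. Thus the tower is coherent exactly when $T=0$, and in particular when $\delta$ is invertible.

The proof in \cite{GG} establishes cellularity, the restriction rule and the induction rule in one simultaneous induction, so that the failure of the last affects the other two. It also requires a basis--free theory of cellularity (cell nets), extensions by cellular ideals, and an inner induction over order ideals to show that certain threefold tensor products are free and embed in $A_{n+1}$. None of this is needed here. We write down the modules
\[
\Delta^{(\la,n)}=A_n\,e_{k+1}e_{k+3}\cdots e_{n-1}\otimes_{A_k}\Delta^\la ,
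\]
where $\Delta^\la$ is a cell module of $Q_k$, and take three steps in succession.
\begin{enumerate}
\item One exact sequence gives the restriction rule. This shows that the modules are free, and determines the branching diagram.
\item The proposed cellular basis of $A_n$ spans by construction. A dimension count over the field of fractions shows that it is a basis.
\item A multiplication map identifies $\Ind\Delta^{(\la,n)}$ with $\Res\Delta^{(\la,n+2)}$, apart from the exception above.
\end{enumerate}
The longest argument, Lemma \ref{TL}, derives a form of the Temperley--Lieb relations from the axioms. It can be skipped whenever $e_me_{m\pm1}e_m=e_m$, as is the case in every example of \cite{GG}.

Most of the ingredients have antecedents. Defining standard modules by idempotents, and comparing induction with restriction from two levels higher, is the method of towers of recollement of Cox, Martin, Parker and Xi \cite{CMPX}. Our exact sequence is an abstract form of the restriction rule of Doran, Wales and Hanlon for Brauer algebras \cite{DWH}; see Enyang \cite{E} for BMW algebras. Lemma \ref{corner} is standard \cite[Section 6.2]{Green}, and Lemma \ref{basic} is a version of Wenzl's recognition of the basic construction \cite{W}. The use of semisimplicity over the field of fractions as a substitute for flatness (Lemma \ref{flat}) comes from \cite{GG}, and the lifting of a cellular basis from layers of ideals follows \cite{KX,GG}. For Temperley--Lieb algebras over $\mathbb C$, the isomorphism in step (3) and its one exception were found by Ridout and Saint-Aubin \cite{RS}. We prove all the lemmas that we use.

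\section{Preliminaries}

Throughout, $R$ is an integral domain with field of fractions $F$, and $M^F=M\otimes_RF$. The words \emph{free} and \emph{torsion} refer to $R$. An involution is an $R$--linear anti--automorphism whose square is the identity.

\subsection{Cellularity}\label{sec:cell}

We use the definition of \cite{GG}, in which the condition of \cite{GL} on the involution is relaxed to a congruence.

\begin{definition}\label{def:cell}
An $R$--algebra $A$ with involution $i$ is \emph{cellular} if there are a finite partially ordered set $\La$, finite non--empty sets $\mathcal T(\la)$, and an $R$--basis $\{c^\la_{s,t}:\la\in\La,\ s,t\in\mathcal T(\la)\}$ such that, for $a\in A$,
\[
a\,c^\la_{s,t}\equiv\sum_{s'}r^s_{s'}(a)\,c^\la_{s',t}
\quad\text{and}\quad
i(c^\la_{s,t})\equiv c^\la_{t,s}\pmod{\breve A^\la}.
\]
Here the $r^s_{s'}(a)\in R$ do not depend on $t$, and $\breve A^\la$ is the span of the basis elements with label $\mu>\la$.
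\end{definition}

Let $A^\la$ be the span of the basis elements with label $\mu\ge\la$. The \emph{cell module} $\Delta^\la$ has basis $\{c_s:s\in\mathcal T(\la)\}$ and action $ac_s=\sum_{s'}r^s_{s'}(a)c_{s'}$. The spaces $A^\la$ and $\breve A^\la$ are $i$--invariant ideals, and the bilinear map $\gamma:\Delta^\la\times\Delta^\la\to A^\la/\breve A^\la$ with $\gamma(c_s,c_t)=c^\la_{s,t}+\breve A^\la$ satisfies
\begin{equation}\label{gamma}
\gamma(av,bv')=a\,\gamma(v,v')\,i(b),\qquad i(\gamma(v,v'))=\gamma(v',v).
\end{equation}

If $A^F$ is split semisimple, then the $(\Delta^\la)^F$ are its simple modules, each listed once \cite[Theorem 3.8]{GL}. This is also true with the relaxed definition. Indeed, the maps $\gamma$ show that $A^F\cong\bigoplus_\la(\Delta^\la)^F\otimes_F(\Delta^\la)^F$ as bimodules, with the right action taken through $i$. Each isotypic component of the left module $A^F$ is a simple bimodule. So a given simple module occurs in just one $(\Delta^\la)^F$, and that $(\Delta^\la)^F$ is simple.

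\subsection{Coherent towers and branching diagrams}\label{sec:towers}

A \emph{cell filtration} is a finite filtration whose subquotients are isomorphic to cell modules. A module with a cell filtration is free of finite rank. The left regular module of a cellular algebra has one, as one sees by refining $\La$ to a total order.

A \emph{tower} is a sequence of unital inclusions $H_0\subseteq H_1\subseteq\cdots$. For an $H_n$--module $M$, write $\Res M$ for its restriction to $H_{n-1}$, and $\Ind M=H_{n+1}\otimes_{H_n}M$. A tower of cellular algebras is \emph{coherent} if the inclusions respect the involutions and $\Res\Delta$ and $\Ind\Delta$ have cell filtrations for all cell modules $\Delta$.

Suppose all $H_n^F$ are split semisimple. The \emph{branching diagram} of $(H_n^F)_{n\ge0}$ has the simple $H_n^F$--modules as the vertices of its $n$--th row. The number of edges joining $V$ in row $n$ to $W$ in row $n+1$ is the multiplicity of $V$ in $\Res W$. By Frobenius reciprocity, this is also the multiplicity of $W$ in $\Ind V$. Tensoring with $F$ therefore shows that a cell filtration of $\Res\Delta^\la$ (respectively $\Ind\Delta^\la$) has one subquotient $\Delta^\mu$ for each edge joining $\la$ to a vertex $\mu$ in the preceding (respectively following) row.

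\subsection{Two consequences of semisimplicity}

Both of the following lemmas also hold with left and right interchanged.

\begin{lemma}\label{flat}
Let $A$ and $A'$ be $R$--algebras with $A^F$ semisimple, and let $P$ be an $A'$--$A$--bimodule.
\begin{enumerate}
\item If a map of $A$--modules $N'\to N$ has torsion kernel, then so does $P\otimes_AN'\to P\otimes_AN$.
\item Suppose $N$ has a filtration with subquotients $L_1,\dots,L_t$, and each $P\otimes_AL_j$ is torsion free. Then the $A'$--module $P\otimes_AN$ has a filtration with subquotients $P\otimes_AL_j$. In particular, it is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
A map has torsion kernel exactly when it becomes injective over $F$. Since $(P\otimes_AN)^F\cong P^F\otimes_{A^F}N^F$ naturally, and $P^F$ is projective over $A^F$, we have (1). For (2), let $N'\subseteq N$ be the term of the filtration with $N/N'=L_t$. By induction on $t$, the assertion holds for $N'$. So $P\otimes_AN'$ is torsion free, and by (1) it embeds in $P\otimes_AN$. The quotient is $P\otimes_AL_t$.
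\end{proof}

\begin{lemma}\label{corner}
Let $\eps$ be an idempotent in a semisimple algebra $S$, let $L$ be an $\eps S\eps$--module, and put $W=S\eps\otimes_{\eps S\eps}L$. Then $\eps W\cong L$. Moreover:
\begin{enumerate}
\item If $L$ is simple, then so is $W$.
\item If $L=\eps V$ for an $S$--module $V$, then the multiplication map $W\to V$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition $S\eps=\eps S\eps\oplus(1-\eps)S\eps$ gives $\eps W=\eps\otimes L\cong L$. We have $W=S\eps W$. Any submodule $U$ of $W$ is also a quotient of $W$, so $U=S\eps U$. In (1), $\eps U$ is $0$ or $\eps W$, so $U$ is $0$ or $W$. In (2), the map is injective on $\eps W$, so its kernel $U$ has $\eps U=0$.
\end{proof}

\section{The framework and the theorem}

\subsection{Framework axioms}\label{sec:axioms}

Let $(A_n)_{n\ge0}$ and $(Q_n)_{n\ge0}$ be towers of $R$--algebras. The axioms of \cite[Section 3.1]{GG}, in their original order, are as follows.
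\begin{enumerate}
\item The $Q_n$ are cellular and form a coherent tower.
\item The union of the $A_n$ has an involution $i$ preserving each $A_n$.
\item As algebras with involution, $A_0=Q_0=R$ and $A_1=Q_1$.
\item Each $A_n^F$ is a finite direct sum of full matrix algebras over $F$.
\item For $m\ge1$ there is $e_m\in A_{m+1}$ with $i(e_m)=e_m$ and $e_m^2=\delta_me_m$, where $0\ne\delta_m\in R$. The quotient of $A_{m+1}$ by $I_{m+1}=A_{m+1}e_mA_{m+1}$ is $Q_{m+1}$, as an algebra with involution.
\item Each $e_m$ centralizes $A_{m-1}$, and $e_mA_me_m\subseteq A_{m-1}e_m$.
\item $A_{m+1}e_m=A_me_m$, and right multiplication by $e_m$ is injective on $A_m$.
\item $e_m\in I_{m+2}$ for $m\ge1$.
\end{enumerate}

\begin{remark}
Put $I_0=I_1=0$. By axiom (8), $I_n\subseteq I_{n+1}$. It is understood, here as in \cite{GG}, that the resulting map $A_n/I_n\to A_{n+1}/I_{n+1}$ is the given inclusion $Q_n\subseteq Q_{n+1}$. Applying $i$ to axiom (7), we see that $e_mA_{m+1}=e_mA_m$ and that left multiplication by $e_m$ is injective on $A_m$. In particular, $I_{m+1}=A_me_mA_m$.
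\end{remark}

\subsection{The main theorem}

Let $\La^{(0)}_k$ be the partially ordered set of $Q_k$. We regard these sets as disjoint, write $\La_0^{(0)}=\{\emptyset\}$, and view the cell modules $\Delta^\la$ of $Q_k$ as $A_k$--modules. Let
\[
\La_n=\{(\la,n):\la\in\La^{(0)}_k,\ 0\le k\le n,\ n-k\text{ even}\}.
\]
For $\mu\in\La_j^{(0)}$ and $\la\in\La_k^{(0)}$, declare $(\mu,n)>(\la,n)$ if $j<k$, or if $j=k$ and $\mu>\la$.

The algebras $Q_n^F$ are split semisimple, being quotients of the $A_n^F$; let $\B_0$ be their branching diagram. The diagram $\B$ \emph{obtained by reflections} from $\B_0$ has $n$--th row $\La_n$, and has as many edges between $(\mu,n-1)$ and $(\la,n)$ as $\B_0$ has between $\mu$ and $\la$.

For $0\le k\le n$ with $n-k$ even, put
\[
E_{n,k}=e_{k+1}e_{k+3}\cdots e_{n-1},\qquad P_{n,k}=A_nE_{n,k},
\]
with $E_{n,n}=1$. By axiom (6), the factors of $E_{n,k}$ commute with each other and with $A_k$. So $i(E_{n,k})=E_{n,k}$, and $P_{n,k}$ is an $A_n$--$A_k$--bimodule. For $\la\in\La_k^{(0)}$ define
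\[
\Delta^{(\la,n)}=P_{n,k}\otimes_{A_k}\Delta^\la .
\]
For example, $\Delta^{(\la,k)}=\Delta^\la$ and $\Delta^{(\emptyset,2)}=A_2e_1$.

\begin{theorem}\label{main}
Assume the axioms of Section \ref{sec:axioms}.
\begin{enumerate}
\item Each $A_n$ is cellular, with involution $i$ and cell modules $\Delta^{(\la,n)}$. For $n\ge1$, $\Res\Delta^{(\la,n)}$ has a cell filtration. For $(\la,n)\ne(\emptyset,2)$, $\Ind\Delta^{(\la,n)}$ has a cell filtration.
\item The partially ordered set for this cellular structure is $\La_n$.
\item Let $\Delta=\Delta^{(\la,n)}$ with $\la\in\La_k^{(0)}$. Then $(I_n\Delta)^F=\Delta^F$ if $k<n$, and $I_n\Delta=0$ if $k=n$.
\item The branching diagram of $(A_n^F)_{n\ge0}$ is $\B$.
\item $\Ind\Delta^{(\emptyset,2)}$ is the direct sum of a module with a cell filtration and the module $T=Q_3\otimes_{A_2}A_2e_1$, and $\delta_1T=0$.
\end{enumerate}
Consequently these cellular structures form a coherent tower if, and only if, $T=0$. This is so whenever $\delta_1$ is invertible in $R$.
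\end{theorem}

\begin{remark}
Points (1)--(4) are those of \cite[Theorem 3.2]{GG}, except for the exclusion of $(\emptyset,2)$, which is unavoidable by Section \ref{sec:JTL}. The treatment of induced modules in \cite{GG} uses the equality $I_n\Delta=\Delta$ for $k<n$, whereas point (3) provides it only over $F$. If this equality holds for the one module $\Delta=A_2e_1$, then $T=0$, since $I_2$ annihilates $Q_3$. So we recover the entire original statement whenever that step is valid.
\end{remark}

\section{Proof of the main theorem}

\subsection{Passing to the field of fractions}

Let $E=E_{n,k}$. By axioms (6) and (7), $e_mA_{m+1}e_m\subseteq A_{m-1}e_m$. Applying this for $m=n-1,n-3,\dots,k+1$ gives $EA_nE\subseteq A_kE$. Applying axiom (7) for $m=k+1,k+3,\dots,n-1$ shows that $x\mapsto xE$ is injective on $A_k$. Hence, for the idempotent $\eps=(\delta_{k+1}\delta_{k+3}\cdots\delta_{n-1})^{-1}E$ of $A_n^F$, we have an algebra isomorphism
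\begin{equation}\label{eq:corner}
A_k^F\cong\eps A_n^F\eps,\qquad x\mapsto x\eps .
\end{equation}

\begin{lemma}\label{simple}
For fixed $n$, the $A_n^F$--modules $(\Delta^{(\la,n)})^F$ are simple and pairwise non--isomorphic. Point (3) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $\la\in\La_k^{(0)}$ and $W=(\Delta^{(\la,n)})^F$. By \eqref{eq:corner} and Lemma \ref{corner}, $W$ is simple and $E_{n,k}W\cong(\Delta^\la)^F$ as $A_k^F$--modules. If $j<k$ and $n-j$ is even, then $E_{n,j}\in A_ne_{k-1}E_{n,k}$. Since $e_{k-1}\Delta^\la=0$, we get $E_{n,j}W=0$. Thus $W$ determines $k$, as the least $j$ with $E_{n,j}W\ne0$, and then $E_{n,k}W$ determines $\la$.

If $k<n$, then $E_{n,k}\in I_n$, so $I_nW$ is non--zero and therefore equals $W$. If $k=n$, then $\Delta^{(\la,n)}$ is a $Q_n$--module.
\end{proof}

\begin{lemma}\label{basic}
Let $k\ge1$ and let $P$ be a right $A_{k+1}$--module. The multiplication map $Pe_k\otimes_{A_{k-1}}A_k\to P$ has image $PI_{k+1}$ and torsion kernel. In particular, the map
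\[
A_k\otimes_{A_{k-1}}A_k\to I_{k+1},\qquad x\otimes y\mapsto xe_ky,
\]
is surjective with torsion kernel.
\end{lemma}

\begin{proof}
The image is $Pe_kA_k=Pe_kA_{k+1}=PI_{k+1}$. Put $S=A_{k+1}^F$ and $\eps=e_k/\delta_k$. Identify $A_{k-1}^F$ with $\eps S\eps$ by \eqref{eq:corner}, and $A_k^F$ with $\eps S$ by $a\mapsto\eps a$. Over $F$ our map becomes the multiplication map $P^F\eps\otimes_{\eps S\eps}\eps S\to P^F$, which is injective by Lemma \ref{corner}. For the last statement take $P=A_{k+1}$, so that $Pe_k=A_ke_k\cong A_k$.
\end{proof}

\subsection{Temperley--Lieb relations}

If $e_me_{m\pm1}e_m=e_m$ for all $m$, the next lemma holds with $w_m=1$.

\begin{lemma}\label{TL}
For each $m\ge1$ there is $w_m\in A_m$, commuting with $A_{m-1}$, such that $p_m=e_mw_me_{m+1}$ satisfies
\[
p_me_m=e_m\qquad\text{and}\qquad e_{m+1}p_m=e_{m+1}.
\]
\end{lemma}

\begin{proof}
Write $B=A_m$, $C=A_{m+1}$, $e=e_m$ and $f=e_{m+1}$. Recall that $f$ commutes with $B$. It suffices to find $w\in B$ with
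\begin{equation}\label{eq:ewfe}
e=ewfe.
\end{equation}
Indeed, $fef=uf$ for a unique $u\in B$, and $u$ commutes with $A_{m-1}$ because $e$ and $f$ do. Multiplying \eqref{eq:ewfe} by $f$ on either side gives $ef=ewuf$ and $fe=fuwe$. Cancelling $f$ and then $e$ by axiom (7), we get $wu=uw=1$. Hence $w$ commutes with $A_{m-1}$, and $f(ewf)=uwf=f$.

We prove \eqref{eq:ewfe} by induction on $m$. If $m\ge2$, then $e=ep_{m-1}=eye$ with $y=e_{m-1}w_{m-1}\in B$. Since $e\in CfC$ by axiom (8),
\[
e=(ey)\,e\,(ye)\in eCfCe=eBfBe=eBfe.
\]

It remains to treat $m=1$, where $B=Q_1$. Consider the right $B$--module $Y=C/eB$. We first show that
\begin{equation}\label{eq:tf}
Y\text{ and }Y\otimes_BC\text{ are torsion free.}
\end{equation}
Since $B\otimes_RB$ is free, Lemma \ref{basic} gives $BeB\cong B\otimes_RB$. So $Y$ has a submodule $(B/R)\otimes_RB$ with quotient $Q_2$. Here $B/R$ is torsion free, because an element of $B$ that is a scalar in $B^F$ acts on the free module $B$ by a scalar matrix with entries in $R$. Let $\Delta$ be a cell module of $B$. Then $(B/R)\otimes_R\Delta$ is torsion free, and so is $Q_2\otimes_B\Delta$, by axiom (1). By Lemma \ref{flat}(2), with sides interchanged, $Y\otimes_B\Delta$ is torsion free. By the same lemma, so is $Y\otimes_BN$ for every $B$--module $N$ with a cell filtration. This applies to $N=B$. It also applies to $N=C$, whose submodule $B\otimes_RB$ and quotient $Q_2$ have cell filtrations over $B$, by axiom (1). This proves \eqref{eq:tf}.

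By Lemma \ref{basic}, the $C$--$C$--bimodule map $\Phi:C\otimes_BC\to I_3$, $x\otimes y\mapsto xfy$, is surjective with torsion kernel. By axiom (8) we can choose $z$ with $\Phi(z)=e$. Then $ez-\delta_1z$ and $ze-\delta_1z$ lie in the kernel, so they are torsion. As $eC=eB$, the image of $ez$ in $Y\otimes_BC$ is zero. By \eqref{eq:tf}, so is the image of $z$. Thus $z=e\otimes c$ for some $c\in C$.

Now $e\otimes(ce-\delta_1c)$ is torsion. The map $C\to C\otimes_BC$, $x\mapsto e\otimes x$, has torsion kernel, by Lemma \ref{flat}(1) applied to the injection $B\to C$, $b\mapsto eb$. So $ce-\delta_1c$ is torsion. But $ce\in Be$, and $C/Be$ is torsion free, being isomorphic to $Y$ as an $R$--module via $i$. Hence $c=we$ for some $w\in B$, and $e=\Phi(z)=efwe=ewfe$.
\end{proof}

\begin{lemma}\label{shift}
Let $E=E_{n,k}$ and $p=p_{n-1}p_{n-3}\cdots p_{k+1}$, with $p=1$ if $k=n$. Then $p\in EA_{n+1}$, and
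\[
P_{n+2,k}\;\cong\;A_{n+1}E\;\cong\;P_{n+1,k+1}
\]
as $A_{n+1}$--$A_k$--bimodules.
\end{lemma}

\begin{proof}
By axiom (7), $P_{n+2,k}=A_{n+1}Ee_{n+1}\cong A_{n+1}E$.

Put $E'=E_{n+1,k+1}$ and $w=w_{n-1}w_{n-3}\cdots w_{k+1}$. For $j\le m-2$, the element $e_j$ commutes with $e_m$, $w_m$ and $e_{m+1}$, and $w_j$ commutes with $e_{m+1}$. Therefore $p=EwE'$. For each factor $p_m$ of $p$, Lemma \ref{TL} gives $p_mE=E$ and $E'p_m=E'$. Hence
\[
EwE'E=E\qquad\text{and}\qquad E'EwE'=E'.
\]
So right multiplication by $E$ is a bijection $A_{n+1}E'\to A_{n+1}E$, whose inverse is right multiplication by $wE'$. It is a bimodule map because $E$ commutes with $A_k$.
\end{proof}

\subsection{Filtrations of restrictions}

\begin{proposition}\label{res}
Each $\Delta^{(\la,n)}$ is free of finite rank. For $n\ge1$, $\Res\Delta^{(\la,n)}$ has a filtration with one subquotient $\Delta^{(\mu,n-1)}$ for each edge of $\B$ joining $(\la,n)$ to a vertex $(\mu,n-1)$.
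\end{proposition}

\begin{proof}
We use induction on $n$. Let $\la\in\La_k^{(0)}$. If $k=n$, the statement follows from axiom (1) and Section \ref{sec:towers}. Suppose $k\le n-2$, and put $P=P_{n-1,k+1}$. By Lemma \ref{shift}, $\Res\Delta^{(\la,n)}\cong P\otimes_{A_k}\Delta^\la$.

If $k\ge1$, then $Pe_k=P_{n-1,k-1}$, and Lemma \ref{basic} gives an exact sequence of $A_{n-1}$--$A_k$--bimodules
\[
P_{n-1,k-1}\otimes_{A_{k-1}}A_k\longrightarrow P\longrightarrow P\otimes_{A_{k+1}}Q_{k+1}\longrightarrow0,
\]
in which the first map has torsion kernel. Tensoring with $\Delta^\la$ over $A_k$ gives an exact sequence
\begin{multline}\label{eq:seq}
P_{n-1,k-1}\otimes_{A_{k-1}}\Res\Delta^\la\longrightarrow\Res\Delta^{(\la,n)}\\
\longrightarrow P_{n-1,k+1}\otimes_{A_{k+1}}(Q_{k+1}\otimes_{Q_k}\Delta^\la)\longrightarrow0 .
\end{multline}
The first map again has torsion kernel, by Lemma \ref{flat}(1). For $k=0$ the sequence is exact with first term $0$, because $A_1=Q_1$.

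By axiom (1), $\Res\Delta^\la$ and $Q_{k+1}\otimes_{Q_k}\Delta^\la$ have cell filtrations over $Q_{k-1}$ and $Q_{k+1}$. Together these have one subquotient $\Delta^\mu$ for each edge of $\B_0$ joining $\la$ to a vertex $\mu$. The modules $\Delta^{(\mu,n-1)}$ are free of finite rank, by the induction hypothesis. So by Lemma \ref{flat}(2), the two outer terms of \eqref{eq:seq} are filtered by the corresponding $\Delta^{(\mu,n-1)}$. In particular the first term is torsion free, and the first map is injective. This gives the required filtration, which shows in turn that $\Delta^{(\la,n)}$ is free of finite rank.
\end{proof}

\subsection{\texorpdfstring{$A_n$}{An} is cellular}

\begin{proposition}\label{cellular}
$A_n$ is cellular, with involution $i$, partially ordered set $\La_n$, and cell modules $\Delta^{(\la,n)}$.
\end{proposition}

\begin{proof}
For $(\la,n)\in\La_n$ with $\la\in\La_k^{(0)}$, let $J^\la$ and $\breve J^\la$ be the preimages in $A_k$ of $Q_k^\la$ and $\breve Q_k^\la$. Write $E=E_{n,k}$, and define $i$--invariant ideals of $A_n$ by
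\[
K^\la=A_nEJ^\la A_n,\qquad \breve K^\la=A_nE\breve J^\la A_n,\qquad D_k=A_nEA_n .
\]
Put $D_{-1}=D_{-2}=0$. Since $E_{n,k-2}=Ee_{k-1}$ for $k\ge2$, we have $D_{k-2}=A_nEI_kA_n\subseteq D_k$. With $\mu$ ranging over $\La_k^{(0)}$, we also have $A_k=\sum_\mu J^\mu$ and $\breve J^\la=I_k+\sum_{\mu>\la}J^\mu$. Hence $D_k=\sum_\mu K^\mu$ and $\breve K^\la=D_{k-2}+\sum_{\mu>\la}K^\mu$. In terms of $\La_n$, this gives
\begin{equation}\label{eq:K}
A_n=\sum_{(\mu,n)\in\La_n}K^\mu,\qquad \breve K^\la=\sum_{(\mu,n)>(\la,n)}K^\mu .
\end{equation}

Regard the map $\gamma$ of Section \ref{sec:cell} for $Q_k$ as taking values in $J^\la/\breve J^\la$. Define an $R$--bilinear map $\theta:\Delta^{(\la,n)}\times\Delta^{(\la,n)}\to K^\la/\breve K^\la$ by
\[
\theta(xE\otimes v,\ yE\otimes v')=xE\,\gamma(v,v')\,i(y)\qquad(x,y\in A_n,\ v,v'\in\Delta^\la).
\]
The right side does not depend on the representative of $\gamma(v,v')$ in $J^\la$. Since $E$ commutes with $A_k$ and $E\,i(y)=i(yE)$, it depends on $x$ and $y$ only through $xE$ and $yE$. By \eqref{gamma}, it is $A_k$--balanced in each argument. So $\theta$ is well defined. Its values span $K^\la/\breve K^\la$, and
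\begin{equation}\label{eq:theta}
\theta(a\xi,\eta)=a\,\theta(\xi,\eta),\qquad i(\theta(\xi,\eta))=\theta(\eta,\xi)\qquad(a\in A_n).
\end{equation}

By Proposition \ref{res}, $\Delta^{(\la,n)}$ has a finite basis $\{b_s\}$. Let $c^{(\la,n)}_{s,t}\in K^\la$ be any lift of $\theta(b_s,b_t)$. By \eqref{eq:K} and downward induction in $\La_n$, the elements with label $>(\la,n)$ span $\breve K^\la$, and those with label $\ge(\la,n)$ span $K^\la$. So the whole family spans $A_n$. Its size is
\[
\sum_{(\la,n)\in\La_n}\big(\dim_F(\Delta^{(\la,n)})^F\big)^2\ \le\ \dim_FA_n^F,
\]
by Lemma \ref{simple} and axiom (4). Its image in $A_n^F$ is therefore an $F$--basis, and so the family is an $R$--basis of $A_n$. Now \eqref{eq:theta} gives the two congruences of Definition \ref{def:cell}, with $r^s_{s'}(a)$ the matrix entries of $a$ on $\Delta^{(\la,n)}$.
\end{proof}

\subsection{Induced modules}

\begin{proposition}\label{ind}
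If $(\la,n)\ne(\emptyset,2)$, then $\Ind\Delta^{(\la,n)}\cong\Res\Delta^{(\la,n+2)}$. Moreover, $\Ind\Delta^{(\emptyset,2)}\cong\Res\Delta^{(\emptyset,4)}\oplus T$, and $\delta_1T=0$.
\end{proposition}

\begin{proof}
Let $\la\in\La_k^{(0)}$, $E=E_{n,k}$ and $M=A_{n+1}\otimes_{A_n}A_nE$. As a left module, $M$ is generated by $v=1\otimes E$. Multiplication is a surjective map of $A_{n+1}$--$A_k$--bimodules
\[
\rho:M\to A_{n+1}E,\qquad av\mapsto aE.
\]
We have $\Ind\Delta^{(\la,n)}\cong M\otimes_{A_k}\Delta^\la$ and, by Lemma \ref{shift}, $\Res\Delta^{(\la,n+2)}\cong A_{n+1}E\otimes_{A_k}\Delta^\la$. For the first assertion it thus suffices to show that $\rho$ is injective when $(n,k)\ne(2,0)$.

This is clear if $k=n$, so we may assume $n\ge3$. Then each factor $e_m$ of $E$ satisfies $e_m=e_mye_m$ for some $y\in A_n$: by Lemma \ref{TL}, take $y=e_{m-1}w_{m-1}$ if $m\ge2$, and $y=w_1e_2\in A_3$ if $m=1$. Hence $v=1\otimes e_myE=e_myv$, and $p_mv=v$ because $p_me_m=e_m$. It follows that $v=pv$, where $p\in EA_{n+1}$ is the element of Lemma \ref{shift}. So $aE=0$ implies $av=apv=0$, as required.

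Now let $(n,k)=(2,0)$, so that $E=e_1$ and $M=\Ind\Delta^{(\emptyset,2)}$. Since $p_1e_1=e_1$, the $A_3$--module map $A_3e_1\to M$, $x\mapsto xw_1e_2v$, is a right inverse of $\rho$. Its image is $A_3p_1v$, which equals $A_3e_2v$ because $e_2p_1=e_2$. By axiom (7), $A_2v=A_1v$, so
\[
I_3M=A_3e_2A_2v=A_3e_2A_1v=A_3e_2v .
\]
Thus $I_3M$ is a direct summand of $M$ isomorphic to $A_3e_1\cong\Res\Delta^{(\emptyset,4)}$, and its complement is isomorphic to $M/I_3M\cong T$. Finally, $\delta_1v=e_1v\in I_3M$ by axiom (8), so $\delta_1T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Points (1), (2) and (5) follow from Propositions \ref{res}, \ref{cellular} and \ref{ind}. Point (3) was proved in Lemma \ref{simple}. By Proposition \ref{cellular} and Section \ref{sec:cell}, the $(\Delta^{(\la,n)})^F$ are all the simple $A_n^F$--modules, so tensoring the filtrations of Proposition \ref{res} with $F$ gives (4). If $T=0$, the tower is coherent by (1) and (5). If $T\ne0$, then $\Ind\Delta^{(\emptyset,2)}$ has torsion, and so has no cell filtration.
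\end{proof}

\section{Examples}

The framework axioms for the following towers are verified in \cite[Section 5]{GG}. In each of them $A_1=R$, so $\Delta^{(\emptyset,2)}=Re_1$, and $e_1$ acts on this module by the loop parameter $\delta$. Therefore
\[
T\cong Q_3\otimes_{Q_2}(Re_1/\delta Re_1).
\]

\subsection{The Jones--Temperley--Lieb algebras}\label{sec:JTL}

Here $R=\Z[\delta]$ and $Q_n=R$ for all $n$, so $T\cong R/\delta R\ne0$. The torsion can be seen directly. We have $\Ind\Delta^{(\emptyset,2)}\cong A_3/A_3(e_1-\delta)$, and
\[
\delta(1-e_1e_2)=(e_1e_2-1)(e_1-\delta).
\]
On the other hand, $1-e_1e_2\notin A_3(e_1-\delta)$, as one sees from the ring homomorphism $A_3\to\Z$ sending $e_1$, $e_2$ and $\delta$ to $0$.

By Section \ref{sec:cell}, every cellular structure on $A_2$ has a cell module of rank one on which $e_1$ acts by $\delta$, and such a module is isomorphic to $Re_1$. So no choice of cellular structures makes this tower coherent. This recovers \cite[Corollary 5.3]{EG}, and shows that the exception in Theorem \ref{main}(1) cannot be removed.

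\subsection{The Brauer, BMW and partition algebras}

Take $R$ to be the generic ground ring, without inverting $\delta$. For the Brauer and BMW algebras, $Q_3\cong Q_2^{\,3}$ as a right $Q_2$--module, so $T\cong(R/\delta R)^3$ as an $R$--module. For the partition algebras, $Q_2=Q_3=R$ and $T\cong R/\delta R$.

Cell filtrations split over $R$, so they survive any change of ground ring $R\to S$. Restriction and induction commute with such a change. Hence over every specialization these algebras are cellular, and all restricted and induced cell modules have cell filtrations, with the possible exception of $\Ind\Delta^{(\emptyset,2)}$. If $\delta$ is invertible in $S$, then $T\otimes_RS=0$ and the tower over $S$ is coherent.

\end{document}
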